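\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\nrm}{\|\cdot\|}
\newcommand{\f}{\mathrm{f}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\End}{End}
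\renewcommand{\Re}{\operatorname{Re}}

\title{Analytic torsion and the exchange of cusps.\\
A short proof of the compact perturbation theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Finski's compact perturbation theorem compares the Quillen norm of a Riemann surface with cusps to the Quillen norm obtained by flattening the cusps. We give a short proof, for any Hermitian vector bundle $\xi$ twisted by $\omega_M(D)^n$, $n\le 0$, in which no metric degenerates. A rotation moves the cusps from one surface to another, and a variation formula shows that it preserves the Quillen norm. The same formula handles the metric of $\xi$ near the cusps and shows that the analytic torsion is well defined. We then recover the anomaly formula for metrics with cusps.

\tableofcontents

\section{Introduction}

Let $\Mb$ be a compact Riemann surface, possibly disconnected, let $D_M=\{P_1,\dots,P_m\}\subset\Mb$, and put $M=\Mb\setminus D_M$. A K\"ahler metric $g^{TM}$ on $M$ has \emph{cusps} if each $P_i$ is the centre of a holomorphic coordinate $z_i$ in which, near $P_i$, the K\"ahler form is
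\begin{equation}\label{poincare}
\frac{\ii\,dz_i\,d\overline z_i}{|z_i\ln|z_i||^2}.
\end{equation}
We fix such coordinates and set $V_i(\epsilon)=\{|z_i|<\epsilon\}$. We usually omit $i$, and write $-\ln z=y+\ii\vartheta$. Over $M$, the metric induces a norm $\nrm_M$ on $\omega_M(D)=\omega_{\Mb}\otimes\mathscr O_{\Mb}(D_M)$. If $s_D$ is the canonical section of $\mathscr O_{\Mb}(D_M)$, the frame $e=dz\otimes s_D/z$ has norm $y$.

Fix an integer $n\le0$ and a holomorphic Hermitian vector bundle $(\xi,h^\xi)$ of rank $r$ over $\Mb$. For $m>0$, the heat operator of $\xi\otimes\omega_M(D)^n$ is not of trace class. By regularizing its trace, Finski \cite{F1} defined an analytic torsion, and with it a Quillen norm on $(\det H^\bullet(\Mb,\xi\otimes\omega_M(D)^n))^{-1}$; see Section \ref{s:setting}. We evaluate all norms on one fixed generator of this line and abbreviate
\begin{equation}
q(M,h^\xi)=2\ln\nrm_Q\big(g^{TM},h^\xi\otimes\nrm_M^{2n}\big).
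\end{equation}
For the trivial Hermitian line bundle we write $q(M)$.

\begin{defn}
A \emph{flattening} $M_\f$ consists of a smooth K\"ahler metric $g_\f^{TM}$ on $\Mb$ and a smooth norm $\nrm_M^\f$ on $\omega_M(D)$ over $\Mb$, equal to $g^{TM}$ and $\nrm_M$ outside discs $V_i(\nu)$ on which \eqref{poincare} holds. No relation between $g^{TM}_\f$ and $\nrm^\f_M$ is required. Flattenings of two surfaces with $m$ cusps are \emph{compatible} if, for a common such $\nu$ and all $i$, they have the same expression on $V_i(\nu)$ in the coordinate $z_i$ and the frame $e$.
\end{defn}

We denote by $q(M_\f,h^\xi)$ the corresponding quantity for the usual Quillen norm on the closed surface. A quotient of K\"ahler metrics means the quotient of their K\"ahler forms.

\begin{mainthm}[Compact perturbation, {\cite[Theorem A]{F1}}]\label{thmA}
Let $M_\f$, $N_\f$ be compatible flattenings of two surfaces $M$, $N$ with $m$ cusps. Then
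\begin{equation}\label{eqA}
\big(q(M,h^\xi)-q(M_\f,h^\xi)\big)-r\big(q(N)-q(N_\f)\big)=\int_M\varphi\,c_1(\xi,h^\xi),
\end{equation}
where $\varphi=\frac12\ln(g^{TM}_\f/g^{TM})+2n\ln(\nrm^\f_M/\nrm_M)$.
\end{mainthm}

\begin{rem}
a) The case $n=0$ with $(\xi,h^\xi)$ trivial is due to Jorgenson--Lundelius \cite{JL}. The general proof in \cite{F1}, the only one we know of, passes to the limit in two degenerating families of metrics. It needs a parametrix on the punctured disc, Gaussian bounds, M\"uller's spectral theory of cusps, and elliptic estimates uniform along specially constructed ``tight'' flattenings. The sequel \cite{F2} makes the contribution of $N$ explicit; we do not address this refinement.

b) Our proof uses none of those tools and no result of \cite{F1}. Suppose that $(\xi,h^\xi)$ is trivial near the cusps. Then \eqref{eqA} says that $M\sqcup N_\f$ and $M_\f\sqcup N$ have the same Quillen norm. Near the marked points, a section over $\Mb\sqcup\Nb$ is a pair of functions on one disc. Rotate this pair by an angle which is $\pi/2$ near the centre and $0$ near the boundary. This is a gauge transformation of the Dolbeault complex, and it carries the first geometry isometrically to the second. Its generator $G$ is unbounded on $L^2$, but is of trace class between two heat operators. So the Quillen norm varies by $2\Re\Str[Ge^{-t\Box}]$ at $t=0$, which vanishes because $G$ interchanges the two surfaces. A second choice of $G$ takes care of general $h^\xi$.

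The external inputs are standard: interior elliptic estimates, finite propagation speed, and the local index theorem and anomaly formula on \emph{closed} surfaces.

c) The variation argument is that of Ray--Singer \cite{RS} and Bismut--Gillet--Soul\'e \cite{BGS}. For conformal variations on surfaces with cusps, see Aldana \cite{Al} and Albin--Aldana--Rochon \cite{AAR}. Cutting and pasting by a unitary matrix of cut-off functions comes from relative index theory, see Bunke \cite{Bu}. The closest precedent for torsion is the gluing formula of Lesch \cite{Le} for the de Rham complex, which turns Vishik's moving boundary conditions \cite{Vi} into a gauge transformation. Pfaff \cite{Pf} adapted it to manifolds with cusps. The additional observation here is that a cusp and its flattening are the same holomorphic disc. Hence the rotation does not change the cohomology, and no boundary problem arises.

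d) Three conventions in the arXiv text of \cite{F1} need care. Formula \eqref{eqA} is the Bott--Chern form of the theorem, \cite[Remark 1.4a)]{F1}; the first display there agrees with it if $g_\f^{TM}/g^{TM}$ is read as a ratio of lengths. We take the torsion to be $\exp(-\zeta'(0))$, up to a constant, with or without cusps, so that the two definitions are compatible. Finally, by Lemma \ref{hodge} the $L^2$-harmonic $(0,1)$-forms represent $H^1(\Mb,\xi\otimes\omega_M(D)^n)$ for all $n\le0$, without the extra twist written in \cite[\S2.1]{F1}. The resulting $L^2$-norm is the limit of those of the flattenings, as used in \cite[\S3.3]{F1}.
\end{rem}

To state the second result, consider two triples of metrics $(g,h^\xi,\nrm)$ and $(g_0,h_0^\xi,\nrm_0)$ on $TM$, $\xi$, $\omega_M(D)$. Put
\begin{gather*}
f^T=\ln(g/g_0),\qquad f^\xi=\ln\det(h^\xi/h^\xi_0),\qquad f^\omega=2n\ln(\nrm/\nrm_0),\\
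c^T=c_1(TM,g),\qquad c^\xi=c_1(\xi,h^\xi),\qquad c^\omega=n\,c_1(\omega_M(D),\nrm^2),
\end{gather*}
and define $c_0^T,c_0^\xi,c_0^\omega$ from the second triple. The Bott--Chern expression
\[
\big[\widetilde\Td(g,g_0)\,\ch(h^\xi)\,\ch(\nrm^{2n})
+\Td(g_0)\,\widetilde\ch(h^\xi,h^\xi_0)\,\ch(\nrm^{2n})
+\Td(g_0)\,\ch(h_0^\xi)\,\widetilde\ch(\nrm^{2n},\nrm_0^{2n})\big]^{[2]}
\]
is represented by the $2$-form
\begin{equation}\label{defA}
\begin{aligned}
\A={}&\tfrac r{12}f^T(c^T+c^T_0)+\tfrac12f^T(c^\xi+rc^\omega)
+\widetilde\ch(h^\xi,h^\xi_0)^{[2]}+f^\xi(\tfrac12c^T_0+c^\omega)\\
&+f^\omega(\tfrac r2c^T_0+c^\xi_0)+\tfrac r2f^\omega(c^\omega+c^\omega_0),
\end{aligned}
\end{equation}
where $\widetilde\ch(h^\xi,h^\xi_0)^{[2]}$ is smooth on $\Mb$. The \emph{Wolpert norm} $\nrm^W$ of a metric with cusps is the norm on $\otimes_i\omega_{\Mb}|_{P_i}$ for which $\otimes_i dz_i$ has length $1$.

\begin{mainthm}[Anomaly formula, {\cite[Theorem B]{F1}}]\label{thmB}
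Let $g,g_0$ be metrics with cusps on $M$, with induced norms $\nrm,\nrm_0$ on $\omega_M(D)$. Write $M_0$ for $(M,g_0)$. For any smooth metrics $h^\xi,h_0^\xi$ on $\xi$ over $\Mb$, the form $\A$ is integrable and
\begin{equation}\label{eqB}
q(M_0,h^\xi_0)-q(M,h^\xi)=\int_M\A-\frac r6\ln\frac{\nrm^W}{\nrm^W_0}+\frac12\sum_i f^\xi(P_i).
\end{equation}
\end{mainthm}

Section \ref{s:spec} contains all the analysis, summarized in Theorem \ref{var}. Theorem \ref{thmA} is deduced in Section \ref{s:A}. In Section \ref{s:B} we derive Theorem \ref{thmB} from it, following the strategy of \cite[\S4]{F1} with a shorter computation.

\textbf{Notation.} We write $dd^c=\frac{\ii}{2\pi}\partial\dbar$. The symbol $\Str$ denotes the trace in degree $0$ minus the trace in degree $1$, and $\nrm_1$ is the trace norm.

\section{Spectral theory along a path of gauge transformations}\label{s:spec}

We first recall the definition of the Quillen norm and state the variation theorem. We then prove three lemmas and deduce the theorem from them.

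\subsection{The setting and the analytic torsion}\label{s:setting}

A \emph{datum} $\X$ consists of a surface $X\subset\Xb$ with $m\ge0$ cusps and a holomorphic vector bundle $E$ of rank $r$ over $\Xb$, with a metric $h$ over $X$ such that $y^{-2n}h$ extends to a smooth metric across each cusp. Our examples are $M$ and $M_\f$ with $E=\xi\otimes\omega_M(D)^n$, and disjoint unions of such.

Let $\Hs=\Hs^0\oplus\Hs^1$ be the space of $E$-valued $L^2$-forms of types $(0,0)$ and $(0,1)$. Since $X$ is complete, the minimal and maximal extensions of $\dbar$ agree, and so do those of $\dbar^*$; see \cite[\S3.3]{MM}. Let $\Box=(\dbar+\dbar^*)^2=\Box^0\oplus\Box^1$, and let $k_t=k_t^0\oplus k_t^1$ be its heat kernel. Denote by $1_\epsilon$ the indicator function of the complement of the discs $|z|<\epsilon$ around the cusps, and put
\[
\Theta_\epsilon(\X,t)=\Tr\big[1_\epsilon e^{-t\Box^0}1_\epsilon\big]=\int_X1_\epsilon(x)\tr k^0_t(x,x)\,dv(x).
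\]
Let $P$ be the hyperbolic thrice-punctured sphere, with the bundle $\omega_P(D)^n$. The \emph{regularized heat trace} of \cite{F1} is
\begin{equation}\label{regtr}
\Theta(\X,t)=\lim_{\epsilon\to0}\Big(\Theta_\epsilon(\X,t)-\frac{mr}3\Theta_\epsilon(P,t)\Big).
\end{equation}
The following fact is proved in Section \ref{s:exist} and is not used before.

\begin{prop}\label{exist}
In our examples the limit \eqref{regtr} exists, and $t\,\Theta(\X,t)$ is smooth on $[0,\infty[$. As $t\to\infty$, $\Theta(\X,t)$ tends exponentially fast to
$\Theta(\X,\infty)=\dim H^0(\Xb,E)-\frac{mr}3\dim H^0(\overline P,\omega_P(D)^n)$.
\end{prop}

Consequently
\[
\zeta_\X(s)=\frac1{\Gamma(s)}\int_0^\infty\big(\Theta(\X,t)-\Theta(\X,\infty)\big)t^{s-1}dt,\qquad \Re s>1,
\]
extends meromorphically to $\mathbb C$ and is regular at $0$. The \emph{analytic torsion} is $T(\X)=C_n^{mr}\exp(-\zeta'_\X(0))$. The constant $C_n>0$ depends only on $n$ and cancels in all our formulas.

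The pairing $\int\tau\wedge\beta$ identifies the dual of $\Hs^1$ with the $L^2$-sections $\tau$ of $\omega_{\Xb}\otimes E^*$. Fix bases $(\sigma_j)$ of $H^0(\Xb,E)$ and $(\tau_j)$ of $H^0(\Xb,\omega_{\Xb}\otimes E^*)=H^1(\Xb,E)^*$. They determine a generator of $(\det H^\bullet(\Xb,E))^{-1}$. The logarithms of its squared $L^2$-norm and squared Quillen norm are
\begin{equation}\label{defq}
\ell(\X)=-\ln\det\langle\sigma_j,\sigma_k\rangle-\ln\det\langle\tau_j,\tau_k\rangle,
\qquad q(\X)=\ln T(\X)+\ell(\X).
\end{equation}
Both are additive under disjoint unions and orthogonal direct sums.

\subsection{Two deformations and the variation theorem}\label{s:def}

We describe two pairs of data $\X_0,\X_1$. In each pair $\Xb$ and $E$ are the same, and the two data are related by an operator $G$ on $E$-valued forms.

\textbf{(I) Change of the Hermitian metric.} Let $\X_0$ be any datum. Let $G$ be a smooth section of $\End E$ over $\Xb$, self-adjoint for $h$ and vanishing at the cusps. Put $h_u=h(e^{-uG}\cdot,e^{-uG}\cdot)$. The datum $\X_1$ is obtained by replacing $h$ with $h_1$.

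\textbf{(II) Exchange of the cusps.} Let $M_\f,N_\f$ be compatible flattenings which change the metrics only in the discs $V_i(\delta)$. Suppose that on the discs $V_i(4\delta)$ formula \eqref{poincare} holds for both surfaces, and that $\xi$ has an orthonormal holomorphic frame there. Put
\[
\X_0=M\sqcup N_\f,\qquad \X_1=M_\f\sqcup N,
\]
with $E=\xi\otimes\omega_M(D)^n$ over $\Mb$ and $E=\mathbb C^r\otimes\omega_N(D)^n$ over $\Nb$.

Let $V\subset\Mb\sqcup\Nb$ be the union of the $2m$ discs of radius $4\delta$. Let $\iota$ be the involution of $V$ which exchanges the points of $\Mb$ and $\Nb$ with the same coordinate $z_i$. Our frames lift it to $E$. On forms over $V$, define $J\alpha=-\iota^*\alpha$ on $\Mb$ and $J\alpha=\iota^*\alpha$ on $\Nb$. Then $J^2=-1$ and $J\dbar=\dbar J$, and $J$ is skew-adjoint over $\{|z|>\delta\}$. Choose a smooth real function $\psi$ of $|z|$, equal to $\pi/2$ for $|z|\le2\delta$ and to $0$ for $|z|\ge3\delta$. Put
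\[
G=\psi J,\qquad\text{so that}\qquad e^{uG}=\cos(u\psi)+\sin(u\psi)J,
\]
with $G=0$ outside $V$.

\begin{thm}[Variation theorem]\label{var}
In both cases there is a smooth function $\Phi$ on $[0,\infty[$, with exponentially decaying derivative, such that
\begin{equation}\label{eqvar}
\lim_{\epsilon\to0}\big(\Theta_\epsilon(\X_1,t)-\Theta_\epsilon(\X_0,t)\big)=t\,\Phi'(t),
\qquad \ell(\X_1)-\ell(\X_0)=\Phi(\infty).
\end{equation}
In case {\rm(II)}, $\Phi(0)=0$. In case {\rm(I)}, if $R^E_u$ denotes the curvature of $h_u$, then
\begin{equation}\label{phi0}
\Phi(0)=2\int_0^1\!\!\int_X\tr\Big[G\Big(\frac{\ii}{2\pi}R^E_u+\frac12c_1(TX,g)\Big)\Big]du.
\end{equation}
\end{thm}

For the rest of Section \ref{s:spec}, the surface $X$, its metrics and the space $\Hs$ are those of $\X_0$. Constants are independent of $u\in[0,1]$. Put
\begin{equation}\label{path}
\dbar_u=e^{-uG}\dbar e^{uG},\qquad A_u=\tfrac{d}{du}\dbar_u=\dbar_uG-G\dbar_u,\qquad
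\Box_u=(\dbar_u+\dbar_u^*)^2.
\end{equation}
In case (I), $A_u$ is an $\End E$-valued $(0,1)$-form which is smooth on $\Xb$. Hence $|A_u|+|\nabla A_u|=O(|z|y^2)$ in the cusps. In case (II), $A_u=\dbar\psi\wedge J$ is supported in the collars $2\delta\le|z|\le3\delta$. There $\Box_u$ is an elliptic differential operator acting on the pair $(\alpha,\iota^*\alpha)$. In both cases $\dbar_u-\dbar$ is a smooth family of bounded operators, so the domains of $\dbar_u$ and $\dbar_u^*$ do not depend on $u$.

The operator $e^G$ is \emph{unitary} from $\Hs$ onto the $L^2$-space of $\X_1$. In case (I) this is the definition of $h_1$. In case (II), over $|z|\le2\delta$ we have $e^G=J$, which is an isometry from $\X_0$ to $\X_1$ by compatibility. Over $|z|>\delta$ the two data coincide and $G$ is skew-adjoint. Moreover $e^G$ carries compactly supported smooth forms onto those of $\X_1$, it carries $\dbar_1$ to $\dbar$, and for small $\epsilon$ it carries $1_\epsilon$ to the cut-off of $\X_1$. Therefore
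\begin{equation}\label{endpoints}
\Theta_\epsilon(\X_u,t)=\Tr\big[1_\epsilon e^{-t\Box^0_u}1_\epsilon\big]\qquad\text{for }u=0,1.
\end{equation}

\subsection{The spectral gap and two local estimates}

Let $G^{\mathsf t}$ be the transpose of $G$ for the pairing $\int\tau\wedge\beta$.

\begin{lem}\label{hodge}
The kernel of $\dbar_u$ is $e^{-uG}H^0(\Xb,E)$. The annihilator of its range, which is the dual of $\ker\dbar_u^*$, is $e^{uG^{\mathsf t}}H^0(\Xb,\omega_{\Xb}\otimes E^*)$. There is $\mu>0$ such that no $\Box_u$ has spectrum in $]0,\mu[$.
\end{lem}

\begin{proof}
Near a cusp, the squared $L^2$-norms on $E$ and on $\omega_{\Xb}\otimes E^*$ have weights comparable to $|z|^{-2}y^{2n-2}$ and $y^{-2n}$ with respect to Lebesgue measure in $z$. As $n\le0$, both weights are integrable and bounded below. So sections which are smooth on $\Xb$ are $L^2$, and $L^2$-sections are square integrable for smooth metrics. The operators $e^{\pm uG}$ and their transposes preserve smoothness on $\Xb$ and square integrability for smooth metrics. The first two claims follow, because a square integrable holomorphic function on a punctured disc extends across the puncture.

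Let $\alpha$ be a smooth section compactly supported far out in a cusp. Write it as $y^{-n}v$ in a holomorphic frame of $E$ over the disc, and let $W=\ii\,\partial_\vartheta-n/y$. This operator is symmetric on each circle, and $\partial_yW=n/y^2\le0$. Integration by parts and Hardy's inequality give, for the measure $dy\,d\vartheta$,
\begin{equation}\label{hardy}
\int|\partial_yv+Wv|^2=\int\Big(|\partial_yv|^2+|Wv|^2-\frac n{y^2}|v|^2\Big)\ge\frac14\int\frac{|v|^2}{y^2}.
\end{equation}
The two ends of \eqref{hardy} are comparable to $\|\dbar\alpha\|^2$ and $\|\alpha\|^2$. Since $\dbar_u-\dbar$ tends to $0$ at infinity, a cut-off yields a compact set $K\subset X$ such that
\[
\|\alpha\|\le C\big(\|\dbar_u\alpha\|+\|\alpha\|_{L^2(K)}\big)\qquad\text{for all }\alpha\in\operatorname{Dom}\dbar_u .
\]
By Rellich's lemma, $\dbar_u$ has closed range. Its kernel has constant dimension $k$, so the $(k+1)$-st min-max value of $\|\dbar_u\alpha\|/\|\alpha\|$ is positive. This value is Lipschitz in $u$, hence bounded below. Finally, $\Box^0_u$ and $\Box^1_u$ have the same nonzero spectrum.
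\end{proof}

Let $\rho=y^{1/2}$ in small neighbourhoods of the cusps and $\rho=1$ elsewhere. Put $\dot\Box_u=A_u^*\dbar_u+\dbar_u^*A_u$, acting in degree $0$.

\begin{lem}\label{sup}
For $\alpha\in\operatorname{Dom}\Box_u^{\,k}$ for all $k$, and $x\in X$, we have
\begin{equation}\label{eqsup}
|\alpha(x)|\le C\rho(x)\,\|\alpha\|^{1/2}\|(1+\Box_u)\alpha\|^{1/2},\qquad
|\dot\Box_u\alpha(x)|\le C\rho(x)^{-1}\|(1+\Box_u)^2\alpha\|.
\end{equation}
\end{lem}

\begin{proof}
On a disc, the interior elliptic estimates, Agmon's inequality $\|\alpha\|_{L^\infty}^2\le C\|\alpha\|_{L^2}\|\alpha\|_{H^2}$ and the embedding $H^4\subset C^1$ give, at the centre,
\begin{equation}\label{interior}
|\alpha|^2\le C\|\alpha\|\big(\|\alpha\|+\|\Box_u\alpha\|\big),\qquad
|\alpha|+|\nabla\alpha|\le C\big(\|\alpha\|+\|\Box_u\alpha\|+\|\Box_u\Box_u\alpha\|\big),
\end{equation}
with norms taken over the disc. This proves the lemma for $x$ in a compact set.

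Let $x$ lie far out in a cusp, with $-\ln z(x)=w_0$ and $\Re w_0=y_0$. We use the usual quasi-coordinate $z=\exp(-w_0-y_0\zeta)$, $|\zeta|<1/2$. The metric pulls back to a fixed multiple of $(1+\Re\zeta)^{-2}|d\zeta|^2$. After multiplying the frame of $E$ by $y_0^{-n}$, the metric $h$ becomes $(1+\Re\zeta)^{2n}$ times the pull-back of a smooth metric. Pull-backs of smooth functions and forms in $z$ have bounded derivatives in $\zeta$, since $y_0^ke^{-y_0/2}$ is bounded. So \eqref{interior} holds on this disc with a uniform constant. The disc covers each point of $X$ at most $Cy_0$ times, which costs a factor $\rho(x)$ in the norms. It remains to note that $\dot\Box_u$ has order one, with coefficients $O(|z|y^2)=O(\rho^{-2})$.
\end{proof}

We recall the standard use of finite propagation speed \cite{CGT}. For $v_0>0$, choose an even $\chi\in C_c^\infty(]-v_0,v_0[)$ equal to $1$ near $0$. Then
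\begin{equation}\label{wave}
e^{-t\lambda^2}=\frac1{\sqrt{4\pi t}}\int\chi(v)e^{-v^2/4t}\cos(v\lambda)\,dv+F_t(\lambda),
\qquad \sup_\lambda(1+\lambda^2)^k|\partial_t^jF_t(\lambda)|\le C_{jk}t^k,
\end{equation}
for all $j,k$ and $0<t\le1$. For $\lambda=\sqrt\Box$, the kernel of the first term at $(x,\cdot)$ is supported in a ball around $x$ of radius proportional to $v_0$, and depends only on the operator in that ball.

\begin{lem}[Local index theorem]\label{lit}
Let $(E,h)$ be a holomorphic Hermitian vector bundle over a Riemann surface $Y$ with a complete K\"ahler metric $g$. Then $\kappa_t(x)=k^0_t(x,x)-k^1_t(x,x)\in\End E_x$ is smooth in $t\in[0,\infty[$, and
\[
\kappa_0\,dv=\frac{\ii}{2\pi}R^E+\frac12c_1(TY,g).
\]
If $x$ is the centre of a coordinate unit disc over which $E$ is trivialized, then $\sup_t|\partial_t^j\kappa_t(x)|$ is bounded in terms of $j$ and of bounds for $g^{\pm1}$, $h^{\pm1}$ and their derivatives on that disc.
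\end{lem}

\begin{proof}
On a fixed closed surface and for $t\le1$, this is the heat kernel expansion together with the local index theorem \cite[Theorems 2.30, 4.1]{BGV}. The constants in the expansion are uniform over $C^\infty$-bounded families of metrics. In general, transplant $g$ and $h$ from the disc of radius $1/2$ to a fixed torus by a cut-off. By \eqref{wave} with $v_0$ small, the two heat kernels at $(x,x)$ differ only through the terms $F_t(\sqrt\Box)$. By elliptic estimates on the disc, these are uniformly $O(t^\infty)$ with all their $t$-derivatives. For $t\ge1$, use that $(-\partial_t)^jk_t(x,x)$ is nonnegative and nonincreasing in $t$, by the spectral theorem.
\end{proof}

\subsection{Proof of Theorem \ref{var}}

\textbf{Step 1. The generator between two heat operators.}
Write $(G\alpha)(x)=G(x)\alpha(x')$, where $x'=\iota x$ for $x\in V$ in case (II), and $x'=x$ otherwise. Let $G^0,G^1$ be the parts of $G$ in degrees $0$ and $1$, and let $dl$ denote arc length. We claim that
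\begin{equation}\label{integrable}
\int_X|G(x)|\rho(x)\rho(x')\,dv(x)<\infty,\qquad
\lim_{\epsilon\to0}\int_{|z|=\epsilon}|G^0(x)|\rho(x)\rho(x')\,dl(x)=0.
\end{equation}
In case (I) this holds because $|G|=O(|z|)$ in the cusps. In case (II) it follows from $n\le0$ and these orders of magnitude as $z\to0$:
\[
\begin{array}{c|ccccc}
 & |G^0(x)| & |G^1(x)| & \rho(x)\rho(x') & dv/dy\,d\vartheta & dl/d\vartheta\\ \hline
x\in M & y^n & |z|\,y^{n+1} & y^{1/2} & y^{-2} & y^{-1}\\
x\in N_\f & y^{-n} & |z|^{-1}y^{-n-1} & y^{1/2} & |z|^2 & |z|
\end{array}
\]

Let $K_t(x)$ be the map $\alpha\mapsto(e^{-t\Box_u}\alpha)(x)$ on $\Hs$. It has rank at most $2r$ and is continuous in $u$. By \eqref{eqsup},
\begin{equation}\label{K}
\|K_t(x)\|\le C\rho(x)(1+t^{-1/2}).
\end{equation}
By \eqref{integrable} and \eqref{K}, the integral
\begin{equation}\label{Gt}
G_t=\int_XK_{t/2}(x)^*\,G(x)\,K_{t/2}(x')\,dv(x)
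\end{equation}
converges in trace norm, and $\|G_t\|_1\le C(1+t^{-1})$. This is our meaning of $e^{-t\Box_u/2}Ge^{-t\Box_u/2}$. Put
\[
\phi_u(t)=2\Re\Str G_t,\qquad \Phi(t)=\int_0^1\phi_u(t)\,du .
\]
We have $G_{t+t'}=e^{-t'\Box_u/2}G_te^{-t'\Box_u/2}$. So $G_t$ remains of trace class after composition with $\dbar_u$ or $\dbar_u^*$ on either side. Also $\phi_u$ is smooth for $t>0$, with
\begin{equation}\label{phiprime}
\phi_u'(t)=-2\Re\Str[\Box_uG_t].
\end{equation}

\textbf{Step 2. Large time.}
For $t\ge1$ we have $\phi_u(t)=2\Re\Str[G_1e^{-(t-1)\Box_u}]$. By Lemma \ref{hodge}, $\phi'_u(t)$ decays exponentially, uniformly in $u$, and
\begin{equation}\label{phiinf}
\phi_u(\infty)=2\Re\Big(\sum_j\int_X\langle G\alpha_j,\alpha_j\rangle\,dv-\sum_j\int_X\langle G\beta_j,\beta_j\rangle\,dv\Big),
\end{equation}
where $(\alpha_j)$ and $(\beta_j)$ are orthonormal bases of $\ker\dbar_u$ and $\ker\dbar_u^*$.

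Define $\ell(u)$ as in \eqref{defq}, from the bases $e^{-uG}\sigma_j$ and $e^{uG^{\mathsf t}}\tau_j$ of Lemma \ref{hodge}. These sections are smooth on $\Xb\times[0,1]$, so $\ell(u)$ is smooth. Since $e^G$ is unitary, $\ell(u)=\ell(\X_u)$ for $u=0,1$. A change of $(\sigma_j)$, $(\tau_j)$ adds a constant to $\ell(u)$. So, to compute $\ell'$ at a given $u$, we may assume that both bases are orthonormal there. Differentiating the two Gram determinants then gives exactly \eqref{phiinf}. Thus $\ell(\X_1)-\ell(\X_0)=\Phi(\infty)$.

\textbf{Step 3. The heat trace.}
Since $\dbar_u-\dbar$ is a smooth family of bounded operators, Duhamel's formula holds:
\begin{equation}\label{duhamel}
e^{-t\Box^0_1}-e^{-t\Box^0_0}=-\int_0^1\!\!\int_0^tS_u(\tau)\,d\tau\,du,\qquad
S_u(\tau)=e^{-(t-\tau)\Box^0_u}\,\dot\Box_u\,e^{-\tau\Box^0_u}.
\end{equation}
For $\tau\le t/2$, we let the symmetric operator $\dot\Box_u$ act on the left factor:
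\[
\langle S_u(\tau)\alpha,\beta\rangle=\int_X\big\langle K_\tau(x)\alpha,\;(\dot\Box_ue^{-(t-\tau)\Box_u}\beta)(x)\big\rangle\,dv(x).
\]
This expresses $S_u(\tau)$ as an integral of operators of rank at most $r$. By \eqref{eqsup} and \eqref{K},
\[
\|S_u(\tau)\|_1\le C(t)\,\tau^{-1/2}\operatorname{Vol}(X).
\]
For $\tau\ge t/2$, use $S_u(\tau)=S_u(t-\tau)^*$. Hence \eqref{duhamel} converges in trace norm. By cyclicity of the trace, $\Tr S_u(\tau)$ does not depend on $\tau$.

To compute it, we show that
\begin{equation}\label{commutator}
e^{-t\Box_u/2}A_ue^{-t\Box_u/2}=\dbar_uG_t-G_t\dbar_u .
\end{equation}
Let $\alpha\in\Hs^0$ and $\beta\in\Hs^1$ lie in the range of $e^{-t\Box_u/2}$. By \eqref{eqsup}, the forms $\alpha$, $\beta$, $\dbar_u\alpha$, $\dbar_u^*\beta$ are $O(\rho)$. Pair $A_u\alpha=\dbar_uG\alpha-G\dbar_u\alpha$ with $\beta$, and integrate by parts outside the discs $|z|<\epsilon$ around the marked points (of both surfaces, in case (II)). By \eqref{integrable}, the boundary terms tend to $0$ and the integrals converge absolutely. So
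\[
\langle A_u\alpha,\beta\rangle=\int_X\langle G\alpha,\dbar_u^*\beta\rangle\,dv-\int_X\langle G\dbar_u\alpha,\beta\rangle\,dv ,
\]
which is \eqref{commutator}. From \eqref{commutator} and \eqref{phiprime},
\[
\Tr S_u(t/2)=2\Re\Tr\big[\dbar_u^*(\dbar_uG_t-G_t\dbar_u)\big]=2\Re\Str[\Box_uG_t]=-\phi_u'(t).
\]
The trace of \eqref{duhamel} is therefore $t\Phi'(t)$. As $1_\epsilon\to1$ strongly, \eqref{endpoints} gives the first identity in \eqref{eqvar}.

\textbf{Step 4. Small time in case (I).}
The map $e^{uG}$ commutes with $G$ and carries $\Box_u$ to the Kodaira Laplacian of $h_u$. So \eqref{Gt} gives
\[
\Str G_t=\int_X\tr\big[G(x)\kappa_t(x)\big]\,dv(x),
\]
with $\kappa_t$ formed from $h_u$. Let $x$ lie far out in a cusp, with $w_0$ and $y_0$ as in the proof of Lemma \ref{sup}. On the embedded disc $|w-w_0|<1$, where $w=-\ln z$, the metrics $y_0^2g$ and $y_0^{-2n}h_u$ and their inverses are bounded with all derivatives, uniformly in $x$. Replacing $g$ by $y_0^2g$ changes $\kappa_t$ into $y_0^{-2}\kappa_{t/y_0^2}$. Hence Lemma \ref{lit} gives
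\[
|\partial_t^j\kappa_t(x)|\le C_j\,y_0^{2j+2}\qquad\text{for all }t\ge0 .
\]
Since $|G|=O(e^{-y})$, dominated convergence shows that $\Phi$ is smooth up to $t=0$, with the value \eqref{phi0}.

\textbf{Step 5. Small time in case (II).}
Outside the discs $|z|\le\delta$ the operator $G$ is skew-adjoint. That part of \eqref{Gt} therefore has purely imaginary trace in each degree. Denoting by $k_t$ the heat kernel of $\Box_u$, we get
\begin{equation}\label{offdiag}
\phi_u(t)=2\Re\int_{|z|\le\delta}\Str\big[G(x)k_t(x',x)\big]\,dv(x).
\end{equation}
Here one of $x,x'$ lies in $M$ and the other in $N_\f\cap\{|z|\le\delta\}$.

For some $v_0>0$, a wave for $\Box_0$ starting in $N_\f\cap\{|z|<3\delta/2\}$ remains in $N_\f\cap\{|z|<2\delta\}$ up to time $v_0$. On that set $\Box_u=\Box_0$, so by uniqueness it is also the wave for $\Box_u$. In particular it does not reach $M$. Thus only the term $F_t(\sqrt{\Box_u})$ of \eqref{wave} contributes to $k_t(x',x)$. Applying \eqref{eqsup} in both variables, we obtain
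\[
|\partial_t^jk_t(x',x)|\le C_{jk}\,\rho(x)\rho(x')\,t^k\qquad\text{for }t\le1\text{ and all }j,k.
\]
By \eqref{integrable} and \eqref{offdiag}, $\Phi$ and all its derivatives tend to $0$ as $t\to0$. This completes the proof of Theorem \ref{var}. \qed

\section{Exchanging the cusps: a proof of Theorem \ref{thmA}}\label{s:A}

We first deduce from Theorem \ref{var} that the torsion exists, and then prove \eqref{eqA}.

Choose holomorphic frames of $\xi$ near the points $P_i$ which are $h^\xi$-orthonormal at $P_i$. Let $h^\xi_1$ be a smooth metric on $\xi$ for which these frames are orthonormal near $P_i$. Then $h_1^\xi=h^\xi(e^{-G}\cdot,e^{-G}\cdot)$ for a smooth self-adjoint $G$ vanishing on $D_M$. So case (I) leads from $h^\xi$ to $h^\xi_1$, both on $M$ and on $M_\f$. Case (II) applies to $h^\xi_1$ and to any compatible flattenings supported in small enough discs.

\subsection{Existence and variation of the Quillen norm}\label{s:exist}

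\begin{proof}[Proof of Proposition \ref{exist}]
For closed surfaces the statement is classical, and it is additive under disjoint unions. So consider $(M,h^\xi)$. Adding the two instances of \eqref{eqvar} just described, we get
\[
\lim_{\epsilon\to0}\big(\Theta_\epsilon((M,h^\xi),t)-r\,\Theta_\epsilon(N,t)\big)
=\Theta((M_\f,h^\xi_1),t)-r\,\Theta(N_\f,t)-t\Phi'_{\rm I}(t)-t\Phi'_{\rm II}(t).
\]
The first two terms on the right are heat traces on closed surfaces. Apply this identity to three copies of $M$ and $m$ copies of $P$, which both have $3m$ cusps. The left side becomes $3\,\Theta((M,h^\xi),t)$, and the right side has the required behaviour at $0$ and at $\infty$.
\end{proof}

In the situation of Theorem \ref{var}, the two data have the same number of cusps, so
\[
\zeta_{\X_1}(s)-\zeta_{\X_0}(s)=\frac1{\Gamma(s)}\int_0^\infty t^s\Phi'(t)\,dt .
\]
The integral converges for $\Re s>-1$, and the derivative of the right side at $s=0$ is $\Phi(\infty)-\Phi(0)$. By \eqref{defq} and \eqref{eqvar}, we conclude that
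\begin{equation}\label{qvar}
q(\X_1)-q(\X_0)=\Phi(0).
\end{equation}

\subsection{Proof of the compact perturbation formula}

We use the anomaly formula on closed surfaces in the following form, obtained by changing the three metrics one at a time.

\begin{thm}[Bismut--Gillet--Soul\'e {\cite[Theorem 1.23]{BGS}}]\label{bgs}
Let $(g,h^\xi,\nrm)$ and $(g_0,h^\xi_0,\nrm_0)$ be two triples of smooth metrics over $\Mb$. The value of $q$ for the second triple minus its value for the first is $\int_{\Mb}\A$.
\end{thm}

Let $\Delta$ be the left side of \eqref{eqA} minus the right side.

\textbf{Step 1. $\Delta$ does not depend on the compatible flattenings.}
Compare two choices, with functions $\varphi$ and $\varphi_0$. As $h^\xi$ is fixed, \eqref{defA} reads
\[
\A=r\A'+(\tfrac12f^T+f^\omega)\,c^\xi=r\A'+(\varphi-\varphi_0)\,c^\xi,
\]
where $\A'$ is the form for the trivial line bundle. The form $\A'$ is supported in the coordinate discs, and by compatibility it is the same on $\Mb$ and on $\Nb$. By Theorem \ref{bgs}, both sides of \eqref{eqA} change by $\int(\varphi_0-\varphi)c^\xi$.

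\textbf{Step 2. $\Delta$ does not change when $h^\xi$ is replaced by $h^\xi_1$.}
Put $f=2\tr G=\ln\det(h^\xi/h_1^\xi)$. Let $\eta=\frac12c^T+c^\omega$ be formed from the metrics of $M$, and $\eta_\f$ from those of $M_\f$. Over $M$,
\[
dd^c\varphi=\eta-\eta_\f,\qquad dd^cf=c_1(\xi,h^\xi_1)-c_1(\xi,h^\xi).
\]
Apply \eqref{qvar} and \eqref{phi0} to $M$ and to $M_\f$, and subtract. The terms containing the curvature of $\xi$ cancel, so the left side of \eqref{eqA} changes by $\int_Mf\,dd^c\varphi$. The right side changes by $\int_M\varphi\,dd^cf$. Near $P_i$ we have $f=O(|z|)$, and $\varphi-\ln|z|-(1-2n)\ln y$ is smooth. The boundary terms of Green's formula on $|z|=\epsilon$ are therefore $O(\epsilon|\ln\epsilon|)$, and the two changes are equal.

\textbf{Step 3. Conclusion.}
By Steps 1 and 2, we may assume that we are in case (II). Then $c_1(\xi,h^\xi)$ vanishes on the support of $\varphi$, so the right side of \eqref{eqA} is $0$. The left side is $q(\X_0)-q(\X_1)$, which is $0$ by \eqref{qvar} and Theorem \ref{var}. \qed

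\section{The anomaly formula: a proof of Theorem \ref{thmB}}\label{s:B}

We flatten both metrics by the same formula, each in its own coordinates, and apply Theorems \ref{thmA} and \ref{bgs}.

Let $z$ and $z_0$ be the coordinates of $g$ and $g_0$ at a cusp $P_i$. Put $y_0=-\ln|z_0|$ and $\gamma_i=\ln|(dz_0/dz)(P_i)|$. Then
\begin{equation}\label{coords}
y-y_0=\gamma_i+O(|z|),\qquad \frac{dz_0/z_0}{dz/z}=1+O(|z|),\qquad
\sum_i\gamma_i=\ln\frac{\nrm^W}{\nrm_0^W}.
\end{equation}
In particular $f^T$ and $f^\omega$ are bounded. The Chern forms in \eqref{defA} are integrable, hence so is $\A$.

Fix a smooth function $\chi$ equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. For large $R$, define functions $a,b$ of $y$ by
\[
b=-a=\ln y\quad\text{for }y\le R,\qquad b'=\frac{1-\chi(y/R)}y,\qquad a'=-b'-\chi(y/R).
\]
For $y\ge2R$ we have $a'=-1$ and $b'=0$. So the K\"ahler form $e^{2a(y)}\ii\,dz\,d\overline z/|z|^2$ and the norm $\|dz\otimes s_D/z\|=e^{b(y)}$ define a flattening of $M$. For $y\ge R/3$,
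\begin{equation}\label{ab}
a'=O(1),\qquad a''=O(R^{-1}),\qquad b'=O(R^{-1}),\qquad b''=O(R^{-2}).
\end{equation}
The same formulas in $z_0$ give a compatible flattening of $M_0$.

Apply Theorem \ref{thmA} to $(M,h^\xi)$ and to $(M_0,h_0^\xi)$, with the same auxiliary surface $N=M$, and subtract. The functions $\varphi$ are $O(y)$ and supported in shrinking discs, so the right sides of \eqref{eqA} tend to $0$ as $R\to\infty$. By Theorem \ref{bgs},
\begin{equation}\label{limit}
q(M_0,h_0^\xi)-q(M,h^\xi)=\lim_{R\to\infty}\int_{\Mb}\A_R,
\end{equation}
where $\A_R$ is the form \eqref{defA} of the flattened metrics. Outside the discs $U_i=\{y>R/2\}$ we have $\A_R=\A$, so that part of the integral tends to $\int_M\A$.

From now on $f^T$, $c^T$, etc.\ refer to the flattened metrics. On $U_i$, \eqref{coords} and \eqref{ab} give
\begin{gather*}
f^T=2\gamma_ia'(y)+O(R^{-1})=2\gamma_ia'(y_0)+O(R^{-1}),\qquad f^\omega=O(R^{-1}),\\
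c^T=-a''(y)\frac{dy\,d\vartheta}{2\pi},\qquad c^\omega=-n\,b''(y)\frac{dy\,d\vartheta}{2\pi},
\end{gather*}
and $c^T_0$, $c_0^\omega$ have the same expressions in the coordinate $z_0$. Thus $c^T$ and $c_0^T$ have bounded total variation on $U_i$. The total variation on $U_i$ of $c^\omega$, of $c^\omega_0$, and of any fixed smooth form tends to $0$. Only two terms of \eqref{defA} survive:
\[
\int_{U_i}\A_R=\frac r{12}\int_{U_i}f^T(c^T+c^T_0)+\frac12f^\xi(P_i)\int_{U_i}c_0^T+o(1).
\]
Across $U_i$ the function $a'$ goes from $O(R^{-1})$ to $-1$. Hence
\[
\int_{U_i}c^T=-\int_{R/2}^\infty a''\,dy\to1,\qquad
\int_{U_i}f^Tc^T=-2\gamma_i\int_{R/2}^\infty a'a''\,dy+o(1)\to-\gamma_i .
\]
The same limits hold for $c_0^T$, because $U_i$ differs from $\{y_0>R/2\}$ by a set on which $c^T_0$ has total variation $O(R^{-2})$. Therefore
\[
\int_{U_i}\A_R\to-\frac r6\gamma_i+\frac12f^\xi(P_i).
\]
Together with \eqref{coords} and \eqref{limit}, this proves \eqref{eqB}. \qed

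\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}

\bibitem{AAR} P.~Albin, C.~L.~Aldana, F.~Rochon, \emph{Ricci flow and the determinant of the Laplacian on non-compact surfaces}, arXiv:0909.0807.

\bibitem{Al} C.~L.~Aldana, \emph{Asymptotics of relative heat traces and determinants on open surfaces of finite area}, arXiv:1001.2033.

\bibitem{BGV} N.~Berline, E.~Getzler, M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{BGS} J.-M.~Bismut, H.~Gillet, C.~Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles III}, Comm. Math. Phys. 115 (1988), 301--351.

\bibitem{Bu} U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995), 241--279.

\bibitem{CGT} J.~Cheeger, M.~Gromov, M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

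\bibitem{F1} S.~Finski, \emph{Analytic torsion for surfaces with cusps I. Compact perturbation theorem and anomaly formula}, arXiv:1812.10442.

\bibitem{F2} S.~Finski, \emph{Quillen metric for singular families of Riemann surfaces with cusps and compact perturbation theorem}, arXiv:1911.09087.

\bibitem{JL} J.~Jorgenson, R.~Lundelius, \emph{Continuity of relative hyperbolic spectral theory through metric degeneration}, Duke Math. J. 84 (1996), 47--81.

\bibitem{Le} M.~Lesch, \emph{A gluing formula for the analytic torsion on singular spaces}, arXiv:1203.2793.

\bibitem{MM} X.~Ma, G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.

\bibitem{Pf} J.~Pfaff, \emph{A gluing formula for the analytic torsion on hyperbolic manifolds with cusps}, arXiv:1312.6384.

\bibitem{RS} D.~B.~Ray, I.~M.~Singer, \emph{Analytic torsion for complex manifolds}, Ann. of Math. 98 (1973), 154--177.

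\bibitem{Vi} S.~M.~Vishik, \emph{Generalized Ray--Singer conjecture I. A manifold with a smooth boundary}, Comm. Math. Phys. 167 (1995), 1--102.

\end{thebibliography}
\end{document}
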